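\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pop}{\mathsf{P}}
\DeclareMathOperator{\var}{Var}

\title[Discs covered by branching random walk]
{Discs Covered by a Critical Branching Random Walk in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; secondary 60G70, 60F10}
\keywords{Critical branching random walk, covered discs, vacant sites}

\begin{document}

\begin{abstract}
Let a critical branching random walk on $\Z^2$ with finite offspring
variance be conditioned to survive for $n$ generations. We determine how
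large a set can be completely occupied by the $n$th generation.
(1) The largest occupied disc has radius $n^{1/4+o(1)}$ if and only if the
offspring law has all moments of order less than $3$. If the offspring tail
has exponent $\alpha\in[2,3)$, the radius is $n^{1/(2\alpha-2)+o(1)}$.
(2) For dilates of an Ahlfors regular set of dimension $a$, the exponent
$1/4$ becomes $1/(2+\sqrt{2a})$ and the critical moment becomes
$2+\sqrt{a/2}$.
(3) For every offspring law of finite variance, the distance $\rho_n$ from a
randomly chosen particle to the nearest vacant site satisfies
$(\log\rho_n)^2>y\log n$ with probability tending to $(1+4y)e^{-4y}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{critical branching random walk} on $\Z^2$ starts from one particle at
the origin. In each generation the particles are independently replaced by
random numbers of children, distributed as a variable $\xi$ with mean $1$ and
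variance $\sigma^2\in(0,\infty)$. Each child is placed, independently and
uniformly, at the site of its parent or at one of the four adjacent sites.
Let $Z_n$ be the size of generation $n$, let $G_n=\{Z_n>0\}$, and write
$P_n=P(\,\cdot\mid G_n)$. The theorems of Kolmogorov and Yaglom
\cite[Ch.~1]{AN} state that
\begin{equation}\label{eq:KY}
 P(G_n)\sim\frac{2}{\sigma^2n}
 \qquad\text{and}\qquad
 P_n\{P(G_n)Z_n>y\}\longrightarrow e^{-y}\quad(y\ge0).
\end{equation}

On $G_n$ there are thus about $n$ particles, spread over a region of area
about $n$. They are far from evenly spread. Lalley and Zheng \cite{LZ}
showed, with full details for binary branching, that they occupy only about
$n/\log n$ sites, but that a disc of radius $n^{o(1)}$ around a randomly
chosen particle has a vanishing \emph{proportion} of vacant sites. Bai, Chen
and Lin \cite{BCL} have since found the exact asymptotics of the probability
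that a given site is occupied, and the limit law of the number of particles
that share a site with a randomly chosen one. Discs containing no particle
have also been studied; see \cite{Rev96,Zh}.

Here we ask how large a disc can contain \emph{no vacant site}. For the range
of an $n$-step planar random walk this is a well-known question of
R\'ev\'esz \cite{Rev93}. Dembo, Peres and Rosen \cite{DPR} proved that the
largest covered disc has radius $n^{1/4+o(1)}$. If the center is fixed at the
origin, the radius $r_n$ is much smaller: as conjectured by Kesten and
R\'ev\'esz and proved in \cite{DPRZ}, $P\{(\log r_n)^2>y\log n\}\to e^{-4y}$.
To our knowledge neither question has been answered for critical branching
random walk. The results of \cite{LZ,BCL} give no covered disc of polynomial
radius, and no upper bound better than $n^{1/2+o(1)}$. We answer both
questions. Set
\begin{align*}
 Z_n(x)&:=\text{number of particles of generation $n$ at the site $x$};\\
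 \Oc_n&:=\{x\in\Z^2: Z_n(x)\ge1\};\\
 R_n&:=\text{largest integer $r$ such that $B(x,r)\cap\Z^2\subset\Oc_n$ for
        some $x\in\Z^2$},
\end{align*}
where $B(x,r)$ is the closed Euclidean disc. We put $R_n=1$ if no $r\ge1$
qualifies.

\begin{thm}\label{thm:disc}
The convergence
\begin{equation}\label{eq:quarter}
 \frac{\log R_n}{\log n}\longrightarrow\frac14
 \qquad\text{in $P_n$-probability}
\end{equation}
holds if and only if $E\xi^b<\infty$ for every $b<3$. If
$P\{\xi>m\}=m^{-\alpha+o(1)}$ for some $\alpha\in[2,3)$, then
\eqref{eq:quarter} holds with $1/(2\alpha-2)$ in place of $1/4$.
\end{thm}

The exponent is therefore not determined by the scaling limit, which is
super-Brownian motion for all these offspring laws. When $\alpha<3$, a single
large family born shortly before time $n$ covers more than the accumulated
fluctuations of ordinary families can. The position of this transition
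depends on the dimension of the set to be covered.

\begin{dfn}\label{dfn:regular}
Let $0<a\le2$. A nonempty compact set $K\subset\R^2$ is \emph{$a$-regular} if
it carries a measure $\nu$ such that $\nu(B(x,u))/u^a$ is bounded away from
$0$ and $\infty$ for $x\in K$ and $0<u\le1$. For such a set let
\[
 K_r=\{z\in\Z^2:\operatorname{dist}(z,rK)\le1\}.
\]
Let $R_n(K)$ be the largest integer $r\ge1$ such that $x+K_r\subset\Oc_n$ for
some $x\in\Z^2$, or $1$ if there is none.
\end{dfn}

\begin{thm}\label{thm:shape}
Let $K$ be $a$-regular. The convergence
\begin{equation}\label{eq:shape}
 \frac{\log R_n(K)}{\log n}\longrightarrow\frac1{2+\sqrt{2a}}
 \qquad\text{in $P_n$-probability}
\end{equation}
holds if and only if $E\xi^b<\infty$ for every $b<2+\sqrt{a/2}$. If
$P\{\xi>m\}=m^{-\alpha+o(1)}$ with $2\le\alpha<2+\sqrt{a/2}$, then
\eqref{eq:shape} holds with the limit $1/(2\alpha-2)$.
\end{thm}

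Theorem~\ref{thm:disc} is the case where $K$ is the unit disc. Taking for $K$
a horizontal segment, we find that if $E\xi^3<\infty$ then the longest run of
consecutive occupied sites in a row has length $n^{1-1/\sqrt2+o(1)}$.

The natural fixed center in our setting is the position $X_n$ of a particle
chosen uniformly from generation $n$. Let $\rho_n$ be the distance from $X_n$
to $\Z^2\setminus\Oc_n$. For this statistic there is no transition in the
moments.

\begin{thm}\label{thm:typical}
For every offspring law with mean $1$ and finite positive variance, and every
$y>0$,
\begin{equation}\label{eq:typical}
 \lim_{n\to\infty}P_n\Big\{\frac{(\log\rho_n)^2}{\log n}>y\Big\}
 =(1+4y)e^{-4y}.
\end{equation}
\end{thm}

The limit does not involve $\sigma^2$. It is the law of the sum of two
independent copies of the Kesten--R\'ev\'esz limit.

The proofs for random walk in \cite{DPR,DPRZ} count excursions across annuli.
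A single generation of a branching random walk has no such excursion
structure, and we work instead with conditional expectations of $Z_n(x)$
given earlier generations. Section~\ref{sec:density} computes their Laplace
transforms. Section~\ref{sec:cover} gives matching conditions under which a
set is or is not covered. Theorem~\ref{thm:typical} is proved in
Section~\ref{sec:typical}, and Theorems~\ref{thm:disc} and~\ref{thm:shape} in
Section~\ref{sec:largest}.

\medskip\noindent\textbf{Notation.} The following conventions apply in all
later sections.
\begin{itemize}
\item $p_t$ is the $t$-step distribution of the random walk with steps
uniform on $\{0,\pm e_1,\pm e_2\}$, and $\Pop w=p_1*w$. Thus
$EZ_t(x)=p_t(x)$.
\item $A=5/(4\pi)$, so that $p_t(0)\sim A/t$, and $\kappa=\sigma^2A/4$.
\item $L=\log n$, and $g=\sqrt{a/2}\in(0,1]$ when a dimension $a$ is given.
\item $\F_k$ is the $\sigma$-algebra generated by the process up to
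generation $k$. The particles \emph{at lag $s$} are those of generation $n-s$.
\item A pair of integers $s'<s\le n$ is \emph{admissible} if
$\log s'\ge L^{1/10}$ and $\log(s/s')\ge L^{1/10}$.
\item A set is \emph{$v$-separated} if its points are at mutual distances at
least $v$.
\item An event is \emph{negligible} if its $P$-probability is at most
$Ce^{-cL^2}$.
\end{itemize}
Constants $C,c>0$ may depend on the offspring law, on $K$, and on parameters
described as fixed. These constants and all $o(1)$ terms, which refer to
$n\to\infty$, are nonrandom and uniform in sites, lags and particle
configurations. By \eqref{eq:KY}, a union of polynomially many negligible
events has $P_n$-probability $o(1)$.

\section{The Local Density}\label{sec:density}

\subsection{Strategy}

Let $q_s(z)=p_s(z)\mathbf 1\{|z|\le L\sqrt s\}$. Define the \emph{density}
and the \emph{height} at lag $s$ by
\begin{equation}\label{eq:density}
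 N_s(x)=\sum_yZ_{n-s}(y)\,q_s(x-y),\qquad H_s(x)=\sqrt{N_s(x)/\kappa}.
\end{equation}
Apart from the truncation of the kernel, $N_s(x)$ is $E(Z_n(x)\mid\F_{n-s})$.

The following heuristic, which parallels the one in \cite{DPR}, guides the
proofs. While $\log s$ decreases by $\ell$, the height moves up or down by
$\gamma\ell$ with probability about $e^{-\gamma^2\ell}$. Meanwhile a piece of
diameter $\sqrt s$ of an $a$-dimensional set splits into $e^{a\ell/2}$ pieces
of the new size. Somewhere in the set, then, the height moves at any
prescribed speed $\gamma<g$. It follows that the largest height in the plane
at lag $s$ is about $\log(n/s)$, and that a copy of $K$ of diameter $\sqrt s$
is covered when its height exceeds $g\log s$. These quantities agree at
$s=n^{1/(1+g)}$.

A copy of the same diameter is also covered if one of the roughly $ns$
particles at lags near $s$ has somewhat more than $s$ children. For tail
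exponent $\alpha$ this is possible up to $s=n^{1/(\alpha-1)}$.

\subsection{Random walk estimates}

The local central limit theorem \cite[Section~2.3]{LL} gives
\begin{equation}\label{eq:lclt}
 p_t(z)=\frac At\exp\Big\{-\frac{5|z|^2}{4t}
   +O\Big(\frac1t+\frac{|z|^4}{t^3}\Big)\Big\}\qquad(|z|\le ct),
\end{equation}
and, for all $z,z'$ and $0\le t'\le t/2$,
\begin{equation}\label{eq:rw}
 p_t(z)\le\frac Ct e^{-c|z|^2/t},\qquad
 |p_{t-t'}(z-z')-p_t(z)|\le C\Big(\frac{|z'|}{t^{3/2}}+\frac{t'}{t^2}\Big).
\end{equation}
If $\log t\ge L^{1/10}$, then \eqref{eq:lclt} implies
\begin{equation}\label{eq:flat}
 p_{t-t'}(z-z')=(1+o(1))p_t(z)
 \quad\text{for } |z|\le2L\sqrt t,\ \ |z'|\le\sqrt t/L^2,\ \ 0\le t'\le t/L^4.
\end{equation}

Let $\mathcal C_n$ be the event that, for all $1\le t\le k\le n$, every
particle of generation $k$ lies within $L\sqrt t/4$ of its ancestor in
generation $k-t$. Since $EZ_k=1$, Hoeffding's inequality gives
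$P(\mathcal C_n^c)\le4n^2e^{-L^2/64}$. So $\mathcal C_n^c$ is negligible.

\subsection{Laplace transforms}

Downward deviations of the density will need only finite variance. For upward
deviations we assume that
\begin{equation}\label{eq:moment}
 E\xi^b<\infty\quad\text{for some }b>2,
\end{equation}
and fix $\tau\in(1/(b-1),1)$. In the \emph{pruned} process, a particle at lag
$t$ keeps only its first $\lfloor t^\tau\rfloor$ children.

Fix $\theta<1$ with $\theta\neq0$. If $\theta<0$ we use the original process
and put $\xi_t=\xi$. If $\theta>0$ we assume \eqref{eq:moment}, use the pruned
process, and put $\xi_t=\min(\xi,\lfloor t^\tau\rfloor)$. In both cases
$F_t(u)=E(1+u)^{\xi_t}-1$ satisfies, as $t\to\infty$,
\begin{equation}\label{eq:F}
 F_t(u)=(1-O(t^{-1-c}))\,u+(\sigma^2/2+o(1))\,u^2,
\end{equation}
uniformly for $|u|\le1/t$ with $u\theta\ge0$. For $\theta<0$ this is Taylor's
formula. For $\theta>0$ it holds because $1-E\xi_t\le Ct^{-\tau(b-1)}$,
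$E\xi_t(\xi_t-1)\to\sigma^2$ and $u\xi_t\le t^{\tau-1}$.

Let $(s',s)$ be admissible, put $\ell=\log(s/s')$ and
$\lambda=\theta/(\kappa\ell)$, and let $\varphi$ be either $p_{s'}$ or
$q_{s'}$. For $s'\le t\le s$, place one particle at the site $z$ at lag $t$
and define
\[
 w_t(z)=E\exp\Big\{\lambda\sum_i\varphi(y_i)\Big\}-1,
\]
where the $y_i$ are the positions of its descendants at lag $s'$. These
functions have the sign of $\theta$, and
\begin{equation}\label{eq:recursion}
 w_{s'}=e^{\lambda\varphi}-1,\qquad w_t=F_t(\Pop w_{t-1}).
\end{equation}

Lalley and Zheng \cite{LZ} bounded such a recursion, for small $\theta>0$, by
a scalar multiple of the heat kernel. Related analyses of the semilinear heat
equation appear in \cite{Lee,BCG}. We need the exact multiple, for every
$\theta<1$.

\begin{prop}\label{prop:laplace}
Let
\[
 a_t=\frac{\theta}{\kappa\,(\ell-\theta\log(t/s'))}.
\]
Then, uniformly over admissible pairs and $s'\le t\le s$,
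\begin{align}
 |w_t(z)|&\le Cp_t(z)/\ell &&\text{for all }z,\label{eq:wa}\\
 w_t(z)&=a_tp_t(z)+o(1/(\ell t)) &&\text{for all }z,\label{eq:wb}\\
 w_s(z)&=(1+o(1))\,\frac{\theta}{1-\theta}\,\frac{p_s(z)}{\kappa\ell}
   &&\text{for }|z|\le2L\sqrt s.\label{eq:wc}
\end{align}
\end{prop}

\begin{proof}
Choose $M=M(\theta)$ such that $|a_t|\le M/(2\ell)$ on $[s',s]$. Let $T$ be
the largest integer in $[s',s]$ such that $\|w_t\|_\infty\le AM/(\ell t)$ for
all $s'\le t<T$. We prove \eqref{eq:wa} and \eqref{eq:wb} for $t\le T$. Since
$\|p_t\|_\infty\sim A/t$, relation \eqref{eq:wb} then gives
$\|w_T\|_\infty\le AM/(\ell T)$ for large $n$, which forces $T=s$.

Admissibility implies that $t^c$ exceeds every power of $L$, while
$\log L=o(\ell)$ and $\ell\le L$. So by \eqref{eq:F},
\begin{equation}\label{eq:linear}
 w_t=\big(1+O(1/(\ell t))\big)\Pop w_{t-1}\qquad(s'<t\le T)
\end{equation}
pointwise. Also $w_{s'}=(1+o(1))\lambda\varphi$ and
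$\sum_{s'<t\le s}1/(\ell t)\le1$. Iterating \eqref{eq:linear} gives
\eqref{eq:wa}.

Put $m_t=\sum_zw_t(z)$, so that $|m_t|\le C/\ell$ and
$m_{s'}=(1+o(1))\lambda$. For $t\le T$ let
$t'=\max(s',\lfloor t/L^8\rfloor)$. The errors in \eqref{eq:linear} between
$t'$ and $t$ add up to $O(\log L/\ell)=o(1)$. Hence
\begin{equation}\label{eq:short}
 w_t=(1+o(1))\Pop^{t-t'}w_{t'}\ \text{ pointwise},\qquad
 m_t=(1+o(1))m_{t'}.
\end{equation}
We claim that
\begin{equation}\label{eq:profile}
 \|w_t-m_tp_t\|_\infty=o(1/(\ell t)).
\end{equation}
If $t'=s'$, this follows from \eqref{eq:short}, because
$\|\varphi-p_{s'}\|_\infty\le Ce^{-cL^2}=o(1/t)$. Otherwise $t'\le t/L^8$,
and it follows from \eqref{eq:short} and the bound
\[
 |\Pop^{t-t'}w_{t'}(z)-m_{t'}p_t(z)|
 \le\frac C\ell\sum_yp_{t'}(y)\Big(\frac{|y|}{t^{3/2}}+\frac{t'}{t^2}\Big)
 \le\frac{C}{\ell tL^4},
\]
which uses \eqref{eq:wa} and \eqref{eq:rw}.

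For $s'<t\le T$, the difference $\Pop w_{t-1}-m_{t-1}p_t$ now has supremum
norm $o(1/(\ell t))$, and the sum of its absolute values is $O(1/\ell)$.
Since $\sum_zp_t(z)^2=p_{2t}(0)\sim A/(2t)$, summing \eqref{eq:recursion} over
$z$ and using \eqref{eq:F} yields
\[
 m_t=m_{t-1}+\frac{\kappa m_{t-1}^2}{t}+o\Big(\frac1{\ell^2t}\Big).
\]
The sequence $a_t$ satisfies the same relation, because
$da_t/dt=\kappa a_t^2/t$. So $d_t=|m_t-a_t|$ obeys
\[
 d_t\le\big(1+C/(\ell t)\big)d_{t-1}+o(1/(\ell^2t)),\qquad d_{s'}=o(1/\ell).
\]
It follows that $d_t=o(1/\ell)$. With \eqref{eq:profile} this proves
\eqref{eq:wb}.

Finally, apply \eqref{eq:short} with $t=s$, so that
$t'=\lfloor s/L^8\rfloor$. Let $|z|\le2L\sqrt s$ and consider
$\sum_yw_{t'}(y)p_{s-t'}(z-y)$. By \eqref{eq:wa}, the sum of $|w_{t'}(y)|$
over $|y|>\sqrt s/L^2$ is at most $Ce^{-cL^4}$. This is $o(p_s(z)/\ell)$,
since $p_s(z)\ge e^{-CL^2}$. For the remaining $y$, \eqref{eq:flat} gives
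$p_{s-t'}(z-y)=(1+o(1))p_s(z)$. Thus $w_s(z)=(1+o(1))m_sp_s(z)$, and
\eqref{eq:wc} follows from $m_s\sim a_s$.
\end{proof}

\subsection{Large deviations}

Let $(s',s)$ be admissible, $\ell=\log(s/s')$, and $|x'-x|\le\sqrt s/L^2$.
Denote by $Y(x,x')$ the part of $N_{s'}(x')$ that comes from descendants of
the particles lying in $B(x,L\sqrt s)$ at lag $s$. For large $n$ we have
$L\sqrt{s'}+\sqrt s/L^2+L\sqrt s/4\le L\sqrt s$, and so
\begin{equation}\label{eq:local}
 Y(x,x')=N_{s'}(x')\quad\text{on }\mathcal C_n .
\end{equation}

\begin{lemma}\label{lem:ld}
Fix distinct numbers $\psi,\chi>0$, and let $h=(\psi+o(1))\ell$ and
$h'=(\chi+o(1))\ell$.
\begin{enumerate}
\item[(i)] If $\chi>\psi$ and \eqref{eq:moment} holds, then on
$\{H_s(x)\ge h\}$,
\[
 P\{Y(x,x')\ge\kappa h'^2\mid\F_{n-s}\}\ge e^{-((\chi-\psi)^2+o(1))\ell}.
\]
\item[(ii)] If $\chi<\psi$, then on $\{H_s(x)\le h\}$,
\[
 P\{Y(x,x')\le\kappa h'^2\mid\F_{n-s}\}\ge e^{-((\chi-\psi)^2+o(1))\ell}.
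\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the configuration at lag $s$. Deleting particles or pruning can only
decrease $Y(x,x')$, and adding particles at $x$ can only increase it. One
particle contributes at most $C/s$ to $N_s(x)$. So we may assume that
$N_s(x)=(\psi^2+o(1))\kappa\ell^2$, and in case (i) that the process is
pruned.

Put $W=Y(x,x')/(\kappa\ell^2)$. Take $\theta\in(0,1)$ in case (i) and
$\theta<0$ in case (ii). By \eqref{eq:wc} and \eqref{eq:flat},
\[
 \frac1\ell\log Ee^{\theta\ell W}
 =\frac1\ell\sum_{|y-x|\le L\sqrt s}Z_{n-s}(y)\log\big(1+w_s(y-x')\big)
 \longrightarrow\Lambda(\theta):=\frac{\psi^2\theta}{1-\theta}.
\]
We conclude by exponential tilting. Choose $\chi_1>0$ such that $\chi$ lies
strictly between $\psi$ and $\chi_1$, and let $\theta=1-\psi/\chi_1$. Then
$\Lambda'(\theta)=\chi_1^2$ and
$\theta\chi_1^2-\Lambda(\theta)=(\chi_1-\psi)^2$. Tilt the law by
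$e^{\theta\ell W}$. Since the displayed limit holds in a neighborhood of
$\theta$, the exponential Chebyshev inequality shows that $W\to\chi_1^2$ in
probability under the tilted law. Hence, for fixed $\eta>0$,
\[
 P\{|W-\chi_1^2|\le\eta\}
 \ge\exp\big\{-\big((\chi_1-\psi)^2+|\theta|\eta+o(1)\big)\ell\big\}.
\]
For small $\eta$ and large $n$ this event is contained in the required one.
Let $\eta\to0$ and then $\chi_1\to\chi$.
\end{proof}

\section{Covered Sets and Vacant Sites}\label{sec:cover}

\subsection{A sufficient condition for covering}

\begin{prop}\label{prop:cover}
Fix an $a$-regular set $K$ and $\delta>0$. Let $s\le n$, $\log s\ge L^{2/5}$
and $1\le r\le\sqrt s/L^3$. Then on the event
$\{H_s(x)\ge(1+\delta)g\log s\}$,
\[
 P\{x+K_r\subset\Oc_n\mid\F_{n-s}\}=1-o(1).
\]
\end{prop}

\begin{proof}
Let $u_t(z)=P\{Z_t(z)\ge1\}$. We first show that
\begin{equation}\label{eq:hit}
 u_s(z)\ge(1-o(1))\frac{p_s(z)}{\kappa\log s}\qquad(|z|\le2L\sqrt s).
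\end{equation}
For $|z|=O(\sqrt s)$ this is contained in \cite{BCL}, but we need the larger
range. As in \cite{LZ}, the second moment formula
\[
 EZ_t(z)^2=p_t(z)+\sigma^2\sum_{i=0}^{t-1}\sum_yp_i(y)p_{t-i}(z-y)^2
 \le Cp_t(z)\log t\qquad(t\ge2)
\]
and the Cauchy--Schwarz inequality give $u_t\ge c_1p_t/\log t$ for some
$c_1>0$.

Fix $\eta\in(0,1/2)$. Apply Proposition~\ref{prop:laplace} with
$s'=\lfloor s^\eta\rfloor$, $\varphi=p_{s'}$ and $\theta=-c_1\kappa/(2\eta)$.
Then $|\lambda|=c_1/(2\eta\ell)\le c_1/\log s'$, so
$1-u_{s'}\le e^{\lambda\varphi}$. Conditioning on the particles at lag $s'$
gives $1-u_s\le1+w_s$. By \eqref{eq:wc} and $\ell\le\log s$,
\[
 u_s(z)\ge(1-o(1))\frac{|\theta|}{1+|\theta|}\,\frac{p_s(z)}{\kappa\log s}.
\]
Letting $\eta\to0$ proves \eqref{eq:hit}.

Every $x'\in x+K_r$ satisfies $|x'-x|\le Cr\le\sqrt s/L^2$. By \eqref{eq:hit}
and \eqref{eq:flat}, its conditional probability of being vacant is at most
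\[
 \exp\Big\{-\sum_yZ_{n-s}(y)u_s(x'-y)\Big\}
 \le\exp\Big\{-(1-o(1))\frac{H_s(x)^2}{\log s}\Big\}\le s^{-(1+\delta)a/2}.
\]
The discs $B(z/r,2/r)$, $z\in K_r$, have bounded overlap and $\nu$-measure at
least $cr^{-a}$. So $|K_r|\le Cr^a\le Cs^{a/2}$, and a union bound completes
the proof.
\end{proof}

\subsection{Raising and lowering the height}

Fix $c_0>0$. Say that $T\subset\Z^2$ is \emph{$a$-rich up to scale $r$} if,
whenever $z\in T$ and $1\le v\le u\le r$, the set $T\cap B(z,u)$ has a
$v$-separated subset with at least $c_0(u/v)^a$ points. For suitable $c_0$,
the lattice $\Z^2$ is $2$-rich up to every scale.

\begin{lemma}\label{lem:rich}
If $K$ is $a$-regular, then every translate of $K_r$ is $a$-rich up to scale
$r$, with $c_0$ depending only on $K$.
\end{lemma}

\begin{proof}
We may assume $u\ge4v$, since otherwise one point suffices. Let $S$ be a
maximal $v$-separated subset of $K_r\cap B(z,u)$, and choose $y\in rK$ with
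$|y-z|\le1$. Every point of $rK\cap B(y,u/2)$ is within $1$ of a site of
$K_r\cap B(z,u)$. So $rK\cap B(y,u/2)$ is covered by $|S|$ discs of radius
$v+2\le3v$ with centers in $rK$. Rescaling by $1/r$ and comparing
$\nu$-measures gives $|S|\ge c(u/v)^a$.
\end{proof}

The next proposition produces sites at which the height follows a prescribed
slope. We select them one scale at a time, as Bolthausen, Deuschel and
Giacomin \cite{BDG} and Daviaud \cite{Dav} did for the Gaussian free field.
The length of each step is taken proportional to the current height. This
allows us to begin or end at a height that is almost zero, where
Lemma~\ref{lem:ld} would otherwise degenerate.

\begin{prop}\label{prop:steer}
Fix $0<\gamma<g$ and $0<\delta<1$. Let $s_1<s_0\le n$ be integers with
$\log s_1\ge L^{1/10}$ and $D:=\log(s_0/s_1)\ge L^{1/3}$. Let $h_0,h_1$
satisfy
\[
 \min(h_0,h_1)=L^{1/8},\qquad|h_1-h_0|=\gamma D .
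\]
Let $T$ be $a$-rich up to scale $\sqrt{s_0}$, and let $S\subset T$ be a
finite, $\F_{n-s_0}$-measurable, $3L\sqrt{s_0}$-separated set. Then there is
an $\F_{n-s_1}$-measurable, $3L\sqrt{s_1}$-separated set $S'\subset T$ for
which the following holds outside a negligible event.
\begin{enumerate}
\item[(i)] Suppose that $h_0<h_1$ and \eqref{eq:moment} holds. If
$|S|\ge e^{\delta D}$ and $H_{s_0}\ge h_0$ on $S$, then $|S'|\ge|S|$ and
$H_{s_1}\ge h_1$ on $S'$.
\item[(ii)] Suppose that $h_0>h_1$. If $|S|\ge e^{\delta D}$ and
$H_{s_0}\le h_0$ on $S$, then $|S'|\ge|S|$ and $H_{s_1}\le h_1$ on $S'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h(t)$ be the affine function of $\log t$ with $h(s_0)=h_0$ and
$h(s_1)=h_1$. Call a site $x$ \emph{good at lag $t$} if $H_t(x)\ge h(t)$ in
case (i), or if $H_t(x)\le h(t)$ in case (ii).

Put $\varepsilon=\delta/6$ and
$k=\lceil|\log(h_1/h_0)|/\log(1+\varepsilon)\rceil$. Then $k\to\infty$ and
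$k=O(\log L)$. Choose integers $s_0=t_0>t_1>\dots>t_k=s_1$ with
\[
 h(t_j)=h_0(h_1/h_0)^{j/k}+o(1).
\]
Consider two consecutive lags $s=t_j$ and $s'=t_{j+1}$, and let
$\ell=\log(s/s')$. The heights $h(s)$ and $h(s')$ differ by $\gamma\ell$, and
the ratio of the larger to the smaller is $1+\varepsilon+o(1)$. So the
smaller is $(\gamma/\varepsilon+o(1))\ell$ and the larger is
$(\gamma/\varepsilon+\gamma+o(1))\ell$, uniformly in $j$. Both lie between
$L^{1/8}$ and $L^{1/8}+\gamma D$. Hence for large $n$,
\[
 L^{1/10}\le\ell\le3\varepsilon D=\delta D/2 .
\]
In particular $(s',s)$ is admissible, and Lemma~\ref{lem:ld} applies with
$|\chi-\psi|=\gamma$.

Suppose that $S_j\subset T$ is an $\F_{n-s}$-measurable,
$3L\sqrt s$-separated set of at least $e^{\delta D}$ sites that are good at
lag $s$. For each $x\in S_j$ choose, by a fixed rule, a
$3L\sqrt{s'}$-separated set of
\[
 J=\Big\lceil c_0\Big(\frac{e^{\ell/2}}{3L^3}\Big)^a\Big\rceil
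  =e^{(g^2+o(1))\ell}
\]
\emph{candidates} in $T\cap B(x,\sqrt s/L^2)$. The set of all candidates is
again $3L\sqrt{s'}$-separated. Let $S_{j+1}$ consist of those that are good
at lag $s'$.

Let $U_x$ count the candidates $x'$ of $x$ with $Y(x,x')\ge\kappa h(s')^2$ in
case (i), or with $Y(x,x')\le\kappa h(s')^2$ in case (ii). The discs
$B(x,L\sqrt s)$, $x\in S_j$, are disjoint. So, given $\F_{n-s}$, the variables
$U_x/J\in[0,1]$ are independent. By Lemma~\ref{lem:ld} their conditional
means are at least $\mu=e^{-(\gamma^2+o(1))\ell}\ge e^{-\delta D/2}$.
Chernoff's inequality gives
\[
 P\Big\{\sum_{x\in S_j}U_x<\tfrac12J\mu|S_j|\ \Big|\ \F_{n-s}\Big\}
 \le e^{-\mu|S_j|/8}\le\exp\{-e^{\delta D/2}/8\}\le e^{-L^2}.
\]
Since $\gamma<g$, we have $J\mu\ge2$ for large $n$. By \eqref{eq:local},
$|S_{j+1}|=\sum_xU_x$ on $\mathcal C_n$. Thus $|S_{j+1}|\ge|S_j|$ outside a
negligible event. Start from $S_0=S$ and take $S'=S_k$.
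\end{proof}

\subsection{A sufficient condition for a vacancy}

\begin{prop}\label{prop:vacant}
Fix $0<\delta<1$. Let $s\le n$ with $\log s\ge L^{2/5}$, let $T$ be $a$-rich
up to scale $\sqrt s$, and let $S\subset T$ be a finite,
$\F_{n-s}$-measurable, $3L\sqrt s$-separated set. Then the event
\[
 \big\{\,|S|\ge s^\delta,\quad H_s\le(1-\delta)g\log s\text{ on }S,\quad
 T\subset\Oc_n\,\big\}
\]
is negligible.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:steer}(ii) with $s_0=s$,
$s_1=\lfloor s^{\delta/4}\rfloor$, $\gamma=(1-\delta/2)g$ and $h_1=L^{1/8}$.
Here $h_0=h_1+\gamma D\ge(1-\delta)g\log s$ and $s^\delta\ge e^{\delta D}$.
Outside a negligible event, the first two conditions therefore give a
$3L\sqrt{s_1}$-separated set $S'\subset T$ of at least $s^\delta$ sites at
which $N_{s_1}\le\kappa L^{1/4}$.

For $x\in S'$ consider the event that no particle lying in
$B(x,L\sqrt{s_1})$ at lag $s_1$ has a descendant at $x$ in generation $n$.
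Given $\F_{n-s_1}$ these events are independent. Since
$P\{Z_{s_1}(z)\ge1\}\le p_{s_1}(z)\le1/2$, each has probability at least
$\exp\{-2N_{s_1}(x)\}$. The probability that none occurs is thus at most
\[
 \exp\big\{-s^\delta e^{-2\kappa L^{1/4}}\big\}\le e^{-L^2}
\]
for large $n$. On $\mathcal C_n$, the event associated with $x$ implies that
$x\notin\Oc_n$.
\end{proof}

\section{Discs Around a Typical Particle: Proof of
Theorem~\ref{thm:typical}}\label{sec:typical}

\subsection{The size-biased process}

Regard $P_n$ as the law of the first $n$ generations together with a
uniformly chosen marked particle of generation $n$, located at $X_n$. Let
$Q_n$ be the probability measure with density $P(G_n)Z_n$ relative to $P_n$.
We use the standard description of $Q_n$ (see \cite{LPP}, and \cite{LZ} for
this model). The ancestral line of the marked particle, called the
\emph{spine}, performs the random walk. Independently of this motion, each
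spine particle has $k$ children with probability $kP\{\xi=k\}$. One of them
continues the spine. The others take independent steps and then start
independent ordinary branching random walks.

By \eqref{eq:KY}, the law of $P(G_n)Z_n$ under $Q_n$ converges to that of a
variable $\Gamma$ with density $ye^{-y}$ on $(0,\infty)$. The densities
$\Delta_n=dP_n/dQ_n=1/(P(G_n)Z_n)$ are uniformly integrable under $Q_n$,
because
\[
 E_{Q_n}(\Delta_n;\Delta_n>M)=P_n\{P(G_n)Z_n<1/M\}\longrightarrow1-e^{-1/M}.
\]
In particular, events of $Q_n$-probability $o(1)$ have $P_n$-probability
$o(1)$.

\subsection{The density near the marked particle}

Bai, Chen and Lin \cite{BCL} proved that $Z_n(X_n)/(\kappa\log n)$ converges
in law to $\Gamma$, independently of $Z_n/n$. We need the analogous fact for
the density at a site displaced from $X_n$. The proof uses their separation
of the early and late parts of the spine, and a weighted version of a sum
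studied in \cite{LZ}.

\begin{lemma}\label{lem:gamma}
Let $(s,n)$ be admissible and $\ell=\log(n/s)$. If $z=z_n\in\Z^2$ satisfies
$\log(1+|z|^2/s)=o(\ell)$, then under $P_n$,
\[
 \frac{N_s(X_n+z)}{\kappa\ell}\Longrightarrow\Gamma .
\]
\end{lemma}

\begin{proof}
Write $N=N_s(X_n+z)$, and work first under $Q_n$. Let $X_n+W_t$ be the
position of the spine at lag $t$. Then $(W_t)_{0\le t\le n}$ is a random walk
started at $0$. The spine particle at lag $s$ contributes at most $C/s$ to
$N$. For $s<t\le n$, let $Y_t$ be the contribution to $N$ of the families
that leave the spine at lag $t$. Given $W$, the $Y_t$ are independent.

Fix $\theta<0$, and take $\lambda$, $w_t$ and $a_t$ as in
Proposition~\ref{prop:laplace} for the pair $(s,n)$ and $\varphi=q_s$. With
$f(v)=Ev^\xi$,
\[
 E_{Q_n}(e^{\lambda Y_t}\mid W)=f'\big(1+\Pop w_{t-1}(W_t-z)\big).
\]
Since $\log f'(1+u)\sim\sigma^2u$ as $u\uparrow0$, relations \eqref{eq:wa} and
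\eqref{eq:wb} give
\[
 \log E_{Q_n}(e^{\lambda N}\mid W)=\sigma^2V+o(1),\qquad
 V:=\sum_{t=s+1}^na_{t-1}\,p_t(W_t-z).
\]
Now $Ep_t(W_t-z)=p_{2t}(z)$, which is $(1+o(1))A/(2t)$ when
$t\ge L(s+|z|^2)$. The smaller values of $t$ contribute $o(1)$ to $V$, by the
hypothesis on $z$. As $\sigma^2A/2=2\kappa$,
\[
 \sigma^2EV\longrightarrow2\int_0^1\frac{\theta\,du}{1-\theta u}
 =-2\log(1-\theta).
\]
For $t\le t'$, the conditional mean of $p_{t'}(W_{t'}-z)$ given $W_t$ is
$p_{2t'-t}(W_t-z)$. By \eqref{eq:rw} this differs from a constant by at most
$C|W_t|t'^{-3/2}$. So the covariance of $p_t(W_t-z)$ and $p_{t'}(W_{t'}-z)$
is at most $Ct^{-1/2}t'^{-3/2}$ in absolute value, and $\var V\le C/\ell$.
Therefore $E_{Q_n}e^{\theta N/(\kappa\ell)}\to(1-\theta)^{-2}$, and
$N/(\kappa\ell)\Rightarrow\Gamma$ under $Q_n$.

To pass to $P_n$, let $N'=\sum_{s<t\le n/L}Y_t$. Let $Z'$ count the particles
of generation $n$ in families that leave the spine at lags greater than
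$n/L$. These two variables are independent under $Q_n$, and
\[
 E_{Q_n}(N-N')\le\frac Cs+\sum_{n/L<t\le n}\frac Ct=o(\ell),\qquad
 E_{Q_n}(Z_n-Z')\le1+\frac{\sigma^2n}L=o(n).
\]
Hence $(N/(\kappa\ell),\Delta_n)$ converges in law under $Q_n$ to a pair of
independent variables. Since the $\Delta_n$ are uniformly integrable with
mean $1$, the limit law of $N/(\kappa\ell)$ is the same under $P_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typical}}

Fix $y>0$ and $0<\delta<1$, and put $R=\exp\sqrt{yL}$. Let $K$ be the closed
unit disc, so that $g=1$ and $K_r=B(0,r+1)\cap\Z^2$.

\smallskip\noindent\emph{Lower bound.} Take $s=\lceil4R^2L^6\rceil$. Then
$\log s\sim2\sqrt{yL}$ and $\log(n/s)\sim L$. Under $Q_n$, condition on the
whole spine and on the generations up to $n-s$. The particles at lag $s$ that
are off the spine then have independent ordinary descendants, and they account
for all but $C/s$ of $N_s(X_n)$. Proposition~\ref{prop:cover}, applied to
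these particles with $r=\lceil R\rceil$, shows that the event
\[
 \{H_s(X_n)\ge(1+\delta)\log s,\ \ \rho_n\le R\}
\]
has probability $o(1)$ under $Q_n$, and hence under $P_n$. By
Lemma~\ref{lem:gamma},
\begin{equation}\label{eq:typlow}
 \liminf_nP_n\{\rho_n>R\}\ge P\{\Gamma>4y(1+\delta)^2\}.
\end{equation}

\smallskip\noindent\emph{Upper bound.} Now take
$s=\lfloor R^{2-2\delta}\rfloor$ and $r=\lfloor R\rfloor-1$. By
Lemma~\ref{lem:rich}, for large $n$ the set $K_r$ has a
$3L\sqrt s$-separated subset $I$ with $|I|\ge Ls^{\delta/2}$. For each site
$x$ with $|x|\le n$, let
\[
 S(x)=\{x'\in x+I:H_s(x')\le(1-\delta)\log s\}.
\]
Apply Proposition~\ref{prop:vacant}, with $\delta/2$ in place of $\delta$, to
$T=x+K_r$ and $S(x)$, and take a union bound over $x$. Outside an event of
$P_n$-probability $o(1)$, the inequality $\rho_n>R$ then implies
$|S(X_n)|<s^{\delta/2}\le|I|/L$. Markov's inequality for $|I|-|S(X_n)|$ gives
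\[
 P_n\{\rho_n>R\}\le\frac1{1-1/L}\,
 \max_{z\in I}P_n\{H_s(X_n+z)>(1-\delta)\log s\}+o(1).
\]
Lemma~\ref{lem:gamma} applies to the maximizing $z$, since
$\log(1+R^2/s)=O(\sqrt L)$. Thus
\begin{equation}\label{eq:typup}
 \limsup_nP_n\{\rho_n>R\}\le P\{\Gamma>4y(1-\delta)^4\}.
\end{equation}
Let $\delta\to0$ in \eqref{eq:typlow} and \eqref{eq:typup}. Since
$P\{\Gamma>4y\}=(1+4y)e^{-4y}$, this proves \eqref{eq:typical}. \qed

\section{The Largest Covered Set: Proofs of Theorems~\ref{thm:disc}
and~\ref{thm:shape}}\label{sec:largest}

In this section $K$ is a fixed $a$-regular set, and ``with high probability''
means with $P_n$-probability tending to $1$.

\subsection{The upper bound}

\begin{lemma}\label{lem:max}
Suppose that $E\xi^b<\infty$ with $b>2$. Fix $\beta\in(1/(b-1),1)$ and
$\delta>0$, and let $s=\lfloor n^\beta\rfloor$. Then with high probability
$H_s(x)\le(1+\delta)\log(n/s)$ for all $x\in\Z^2$.
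\end{lemma}

\begin{proof}
Choose the pruning exponent $\tau<1$ so close to $1$ that
$\beta(\tau b-1)>1$. The probability that a particle at some lag $t>s$ has
more than $t^\tau$ children is at most $\sum_{t>s}Ct^{-\tau b}=o(1/n)$. By
\eqref{eq:KY} it is therefore enough to show that, for the pruned process,
the bound fails with probability $o(1/n)$.

Let $\ell=\log(n/s)$, and let $\widetilde N(x)$ be defined as in
\eqref{eq:density} for the pruned process, with $p_s$ in place of $q_s$.
Apply \eqref{eq:wa} to the pair $(s,n)$ with $\varphi=p_s$ and
$\theta=1/(1+\delta)$. Markov's inequality for
$e^{\lambda\widetilde N(x)}-1$ gives
\[
 P\{\widetilde N(x)\ge(1+\delta)^{3/2}\kappa\ell^2\}
 \le Cp_n(x)\,(s/n)^{\sqrt{1+\delta}} .
\]
Let $k=\lfloor\sqrt s/L^2\rfloor$. By \eqref{eq:rw}, the sum of $p_n(x)$ over
$x\in k\Z^2$ is at most $C/k^2\le CL^4/s$. So the probability that the last
event occurs for some $x\in k\Z^2$ is $o(1/n)$. Finally, every site $x'$ is
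within $k$ of some $x\in k\Z^2$, and then
$N_s(x')\le(1+o(1))\widetilde N(x)$ by \eqref{eq:flat}.
\end{proof}

\begin{prop}\label{prop:upper}
Suppose that $E\xi^b<\infty$ with $2\le b\le2+g$. Then for every
$\varepsilon>0$, with high probability $R_n(K)\le n^{1/(2b-2)+\varepsilon}$.
\end{prop}

\begin{proof}
On $\mathcal C_n$ we have $\Oc_n\subset B(0,L\sqrt n)$. As $K$ has positive
diameter, this settles the case $b=2$.

Let $b>2$. Fix $\beta\in(1/(b-1),1)$ and $\eta>0$, and put
$s=\lfloor n^\beta\rfloor$. Since $\beta>1/(1+g)$, we can choose
$0<\delta<\min(1,a\eta)$ with $(1+\delta)(1-\beta)<(1-\delta)g\beta$. By
Lemma~\ref{lem:max}, with high probability $H_s\le(1-\delta)g\log s$
everywhere.

If $r\ge s^{1/2+\eta}$, then by Lemma~\ref{lem:rich} the set $T=x+K_r$ is
$a$-rich up to scale $\sqrt s$ and has a $3L\sqrt s$-separated subset with at
least $s^\delta$ points. By Proposition~\ref{prop:vacant}, the event that the
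height bound holds and $T\subset\Oc_n$ is negligible. Since
$\Oc_n\subset B(0,n)$, only $O(n^3)$ pairs $(x,r)$ need be considered. So
$R_n(K)\le s^{1/2+\eta}$ with high probability. Let $\beta\downarrow1/(b-1)$
and $\eta\downarrow0$.
\end{proof}

\subsection{Covering by many small families}

\begin{prop}\label{prop:lower}
Suppose that \eqref{eq:moment} holds. Then for every $\varepsilon>0$, with
high probability $R_n(K)\ge n^{1/(2+2g)-\varepsilon}$.
\end{prop}

\begin{proof}
Fix $0<\beta<1/(1+g)$, and then $\delta>0$ so small that
\begin{equation}\label{eq:choice}
 (1-\delta)(1-2\delta-\beta)>(1+\delta)g\beta .
\end{equation}
Put $s_0=\lfloor n^{1-2\delta}\rfloor$ and $s_1=\lfloor n^\beta\rfloor$. Let
$S$ be a maximal $3L\sqrt{s_0}$-separated subset, chosen by a fixed rule, of
\[
 \mathcal H=\{x:H_{s_0}(x)\ge L^{1/8}\}.
\]

We claim that $|S|\ge n^\delta$ with high probability. By
Lemma~\ref{lem:gamma}, $P_n\{X_n\in\mathcal H\}\to1$. Together with
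\eqref{eq:KY}, this shows that with high probability at least $n/(2L)$
particles of generation $n$ lie in $\mathcal H$. Let $\Pi$ count the ordered
pairs of particles of generation $n$, equal or not, at distance at most
$u=6L\sqrt{s_0}$. Since $\mathcal H$ is covered by $|S|$ discs of diameter
$u$, the Cauchy--Schwarz inequality gives $|S|\,\Pi\ge(n/(2L))^2$. On the
other hand, decomposing at the last common ancestor,
\[
 E\Pi=1+\sigma^2\sum_{t=1}^n\sum_{|z|\le u}p_{2t}(z)\le Cu^2L .
\]
So $\Pi\le L^4ns_0$ with high probability. Hence
$|S|\ge n/(4L^6s_0)\ge n^\delta$, as claimed.

Now apply Proposition~\ref{prop:steer}(i) to the $2$-rich set $T=\Z^2$, with
slope $\gamma=1-\delta$ and $h_0=L^{1/8}$. By \eqref{eq:choice}, with high
probability there is a site $x$ with $H_{s_1}(x)\ge(1+\delta)g\log s_1$.
Choose it in an $\F_{n-s_1}$-measurable way, and let
$r=\lfloor\sqrt{s_1}/L^3\rfloor$. By Proposition~\ref{prop:cover}, the
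probability that such a site exists but $x+K_r\not\subset\Oc_n$ is
$o(P(G_{n-s_1}))=o(P(G_n))$. Thus $R_n(K)\ge r$ with high probability. Let
$\beta\uparrow1/(1+g)$.
\end{proof}

\subsection{Covering by one large family}

\begin{prop}\label{prop:family}
Fix $b>2$ and $0<\beta<1/(b-1)$. Suppose that, along some sequence of values
of $n$, there are integers $m=n^{\beta+o(1)}$ with $P\{\xi>m\}\ge m^{-b}$.
Then along this sequence $R_n(K)\ge n^{\beta/2-o(1)}$ with high probability.
\end{prop}

\begin{proof}
Put $s=\lfloor m/L^3\rfloor$. Since $s=o(n)$, we have
$P(G_n)\sim P(G_{n-2s})$. So we may condition on $G_{n-2s}$ instead of $G_n$.
Then $Z_{n-2s}\ge n/L$ with probability $1-o(1)$. Given $Z_{n-2s}$,
Kolmogorov's maximal inequality for martingales shows that the population
falls below $Z_{n-2s}/2$ during the next $s$ generations with probability at
most $4\sigma^2s/Z_{n-2s}$. Hence with probability $1-o(1)$ there are at
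least $sn/(2L)$ particles at lags in $(s,2s]$.

Reveal their offspring numbers one at a time, in order of generation. The
probability that at least $sn/(2L)$ numbers are revealed and none exceeds $m$
is at most
\[
 \exp\{-snm^{-b}/(2L)\}=\exp\{-n^{1-\beta(b-1)+o(1)}\}=o(1).
\]
Consider the first of these particles with more than $m$ children. Let $x$ be
its position and $t\in[s,2s)$ the lag of its children. Then
$N_t(x)\ge cm/t\ge cL^3$, so $H_t(x)\ge2\log t$ for large $n$. Since $n-t$ is
a stopping time, Proposition~\ref{prop:cover} applies. With probability
$1-o(1)$ it gives $x+K_r\subset\Oc_n$ for $r=\lfloor\sqrt s/L^3\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

The critical moment in the theorem is $2+g$, and the limit in
\eqref{eq:shape} is $1/(2+2g)$.

Suppose that $E\xi^b<\infty$ for all $b<2+g$. Then
Proposition~\ref{prop:upper}, with $b\uparrow2+g$, and
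Proposition~\ref{prop:lower} prove \eqref{eq:shape}.

Suppose instead that $E\xi^{b'}=\infty$ for some $b'<2+g$, and choose
$b\in(b',2+g)$. Then $P\{\xi>m\}\ge m^{-b}$ for infinitely many $m$. Take
$\beta$ with $1/(1+g)<\beta<1/(b-1)$, and apply Proposition~\ref{prop:family}
along $n=\lceil m^{1/\beta}\rceil$. Since $\beta/2>1/(2+2g)$, the convergence
\eqref{eq:shape} fails.

Finally, let $P\{\xi>m\}=m^{-\alpha+o(1)}$ with $2\le\alpha<2+g$.
Proposition~\ref{prop:upper} gives the upper bound $1/(2\alpha-2)$ on the
exponent: take $b=2$ if $\alpha=2$, and let $b\uparrow\alpha$ otherwise.
Proposition~\ref{prop:family} applies for every $b>\alpha$ with
$m=\lfloor n^\beta\rfloor$. Letting $\beta\uparrow1/(b-1)$ and
$b\downarrow\alpha$ gives the matching lower bound.

This proves Theorem~\ref{thm:shape}. When $K$ is the closed unit disc we have
$a=2$ and $|R_n-R_n(K)|\le1$, so Theorem~\ref{thm:disc} follows. \qed

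\end{document}
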